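\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{res}[thm]{Result}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Recognizing Permutation Hexanomials of Finite Fields is coNP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a polynomial permutes $\f_q$ can be decided in time polynomial in its degree and $\log q$. We study the same problem for polynomials with few terms and unrestricted degree, and we prove two hardness results. (1) In every fixed characteristic, deciding whether a polynomial with six terms is a permutation polynomial is coNP-complete, and computing the size of its value set is \#P-hard. This is already so for an explicit family $XB(X^{q-1})$ over $\f_{q^2}$ whose coefficients depend on a single parameter. (2) Over prime fields, permutation polynomials in sparse representation cannot be recognized in polynomial time unless $\mathrm{NP}\subset\mathrm{P/poly}$. The earlier hardness theorem, due to Cheng, Hill and Wan, requires characteristic $2$ and an unbounded number of terms.
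\end{abstract}

\maketitle

\section{Introduction}

We write $\f_q$ for the field of order $q$, $\mu_n$ for the group of $n$th roots of unity in its algebraic closure, and $\Tr_{q^m/q}$ for the trace from $\f_{q^m}$ to $\f_q$. When $x\mapsto f(x)$ is a bijection of $\f_q$, we call $f\in\f_q[X]$ a permutation polynomial (PP) of $\f_q$. A large part of the literature on PPs deals with polynomials that have only a few terms; see the survey \cite{Hou-survey} and, for example, \cite{Ding, Hou-trinomial, Li-Helleseth, Zieve}. A typical theorem fixes the shape of the exponents and characterizes the PPs of that shape by a short list of conditions involving gcds, norms and traces. Such conditions can be checked in time polynomial in $\log q$. This paper is about the limits of theorems of this kind.

In algorithmic statements, a finite field is given by an irreducible polynomial over its prime field. A polynomial is in \emph{sparse representation} if it is given by the list of its nonzero terms, with the exponents in binary. Thus a polynomial over $\f_q$ with $t$ terms and degree less than $q$ has size $O(t\log q)$. The problem of testing PPs efficiently was raised by Lidl and Mullen \cite{Lidl-Mullen}. The following results are the ones closest to ours.

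\begin{res}[\cite{Kayal}]\label{R1}
There is a deterministic algorithm that decides whether $f\in\f_q[X]$ is a PP of $\f_q$ in time polynomial in $\deg f$ and $\log q$.
\end{res}

\noindent
(Note: This was preceded by a deterministic test with running time $(q\deg f)^{6/7+\epsilon}$ \cite{Shparlinski} and by a probabilistic polynomial-time test \cite{Ma-vzG}. An earlier deterministic algorithm, which depends on the classification of finite simple groups, is attributed to Lenstra; see \cite[\S1]{CHW}.)

\begin{res}[{\cite[\S4.1]{CHW}}, based on \cite{Durand}]\label{R2}
From a 3SAT formula with $n$ variables, $m$ clauses and $M$ satisfying assignments, one can construct in polynomial time a polynomial over $\f_{2^{n+m}}$, in sparse representation, that takes exactly $2^{n+m}-2^{m-1}M$ values. Hence, for sparse polynomials in characteristic $2$, recognizing PPs is coNP-complete and counting values is \#P-hard.
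\end{res}

\begin{res}[{\cite[Theorem~5.1]{Zieve}}]\label{R3}
Let $h\in\f_{q^2}[X]$ have degree $m$, and assume that $h(0)\ne0$ and $(X^mh(1/X))^q=\beta h(X^q)$ for some $\beta\in\mu_{q+1}$. For $n>0$, the polynomial $X^nh(X^{q-1})$ is a PP of $\f_{q^2}$ if and only if $\gcd(n,q-1)=\gcd(n-m,q+1)=1$ and $h$ has no root in $\mu_{q+1}$.
\end{res}

\begin{res}[\cite{BCR, Kipnis-Shamir}]\label{R4}
Deciding whether a polynomial in sparse representation has a root in $\f_q$ is NP-hard when $q$ ranges over the powers of $2$. It is NP-hard under randomized reductions when $q$ ranges over the primes.
\end{res}

Result~\ref{R1} gives nothing for polynomials with few terms and degree near $q$. In Results~\ref{R2} and \ref{R4}, the number of terms grows with the instance being encoded. Moreover, the construction in Result~\ref{R2} needs field extensions, and its authors ask in \cite[\S6]{CHW} whether even the counting problem is hard for sparse polynomials over prime fields. So these results leave the following open.

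\begin{ques}\label{Q}
For fixed $t$, can the PPs with at most $t$ terms be recognized in polynomial time? Can the PPs of prime fields, given in sparse representation, be recognized in polynomial time?
\end{ques}

Under standard assumptions of complexity theory, we show that the first answer is negative for every $t\ge6$ and that the second answer is negative as well. For a prime $p$ and an integer $k\ge2$, put
\begin{equation}\label{par}
r=2k(k+5)+1,\qquad s=p^k,\qquad R=p^r,\qquad q=p^{kr},\qquad d=\frac{q+1}{s+1}.
\end{equation}
Here $d$ is an integer because $q=s^r$ with $r$ odd. For $c\in\f_{q^2}$, define
\begin{equation}\label{f}
\begin{split}
B_c(X)&=X^R+X^{q+1-R}-X-X^q+cX^d+c^qX^{q+1-d},\\
f_{k,c}(X)&=XB_c(X^{q-1})\in\f_{q^2}[X].
\end{split}
\end{equation}
The polynomial $f_{k,c}$ has at most six terms, and its exponents depend only on $p$ and $k$.

\begin{thm}\label{T1}
Fix a prime $p$.
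\begin{itemize}
\item[(i)] Deciding whether a polynomial with at most six terms over a finite field of characteristic $p$ is a PP is coNP-complete under deterministic polynomial-time many-one reductions.
\item[(ii)] Computing the size of the value set of such a polynomial is \#P-hard.
\end{itemize}
Both statements remain true when the input is restricted to the polynomials $f_{k,c}$ over $\f_{q^2}$.
\end{thm}

\begin{thm}\label{T2}
Deciding, for a prime $p$ and $f\in\f_p[X]$ in sparse representation, whether $f$ is a PP of $\f_p$ is coNP-complete under polynomial-time many-one reductions with advice of polynomial length. In particular, this problem has no polynomial-time algorithm, deterministic or randomized, unless $\mathrm{NP}\subset\mathrm{P/poly}$.
\end{thm}

\begin{rmk}\rm
By Theorem~\ref{T1}, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time describes the values of $c$ for which $f_{k,c}$ is a PP. Unless $\mathrm{NP}=\mathrm{coNP}$, the PPs in this family do not even have certificates of polynomial size that can be verified in polynomial time. Statement (i) also holds for complete permutation polynomials; see Remark~\ref{CPP}.
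\end{rmk}

We prove Theorem~\ref{T1} in Section~3 and Theorem~\ref{T2} in Section~4. The plan for the former is as follows. As in Result~\ref{R3}, $f_{k,c}$ is a PP exactly when $B_c$ has no root in $\mu_{q+1}$. For $u\in\mu_{q+1}$ we have
\begin{equation}\label{AS}
B_c(u)=y^R-y+\Tr_{q^2/q}(ch),\qquad\text{where}\ y=u+u^{-1}\in\f_q,\ h=u^d\in\mu_{s+1}.
\end{equation}
Taking the trace to $\f_R$ shows that if $u$ is a root, then $h$ lies in the $\f_p$-space
\begin{equation}\label{Vc}
V_c=\{x\in\f_{s^2}:\Tr_{q^2/R}(cx)=0\}.
\end{equation}
The converse is less obvious, since $y$ and $h$ come from the same $u$. In Section~2 we deduce it from the absolute irreducibility of a certain curve and the Hasse--Weil bound. The outcome is the following criterion.

\begin{thm}\label{T3}
In the notation of \eqref{par}, \eqref{f} and \eqref{Vc}, assume that $\dim_{\f_p}V_c<k/2$. Then $f_{k,c}$ is a PP of $\f_{q^2}$ if and only if $V_c\cap\mu_{s+1}=\emptyset$. Moreover, $|V_c\cap\mu_{s+1}|$ is the integer nearest to
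\[
\frac{(s+1)\bigl(q^2-|f_{k,c}(\f_{q^2})|\bigr)}{(q-1)R}.
\]
\end{thm}

Every subspace of $\f_{s^2}$ has the form $V_c$, so the single parameter $c$ can carry an arbitrary system of linear equations. It then remains to show that deciding whether a subspace of small dimension meets $\mu_{s+1}$ is NP-hard.

\section{A Family of Permutation Hexanomials}

\subsection{A point count}\

The following lemma does not use the particular values in \eqref{par}.

\begin{lem}\label{count}
Let $R$ be a power of $p$, $k\ge2$, $q=R^k$, and let $e$ be a positive integer not divisible by $p$. Let $u_0\in\mu_{q+1}$, and let $y_0\in\f_q$ satisfy
\begin{equation}\label{nondeg}
y_0^{R^j}-y_0\notin\f_p\qquad\text{for}\ 0<j<k.
\end{equation}
Then the number
\[
M=|\{v\in\mu_{q+1}:u_0v^e+u_0^{-1}v^{-e}-y_0\in\f_R\}|
\]
satisfies $|M-R|\le 2k(2e)^k\sqrt R$.
\end{lem}

We set up the proof here and carry it out in four steps. Put $\delta=2e$, $\Omega=\overline\f_p$, $u_i=u_0^{R^i}$ and $y_i=y_0^{R^i}$. Note that $u_k=u_0^{-1}$ and $y_k=y_0$. Let $T$ be an indeterminate. In an algebraic closure of $\Omega(T)$, choose $v_0,\dots,v_{k-1}$ with
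\begin{equation}\label{curve}
u_iv_i^e+u_i^{-1}v_i^{-e}=T+y_i,\qquad 0\le i<k.
\end{equation}
Thus $v_i$ is a root of
\[
\Phi_i(T,X)=u_iX^{2e}-(T+y_i)X^e+u_i^{-1}.
\]
Let $L_i=\Omega(v_i)\supset\Omega(T)$, and let $E_j=L_0\cdots L_{j-1}$ for $1\le j\le k$.

\subsubsection{Proof that $[E_j:\Omega(T)]=\delta^j$}\

By \eqref{curve}, $[L_i:\Omega(T)]=\delta$. The substitutions $v_i\mapsto\zeta v_i$ with $\zeta^e=1$ and $v_i\mapsto w/v_i$ with $w^e=u_i^{-2}$ are $\delta$ distinct automorphisms of $L_i$ that fix $T$. So $L_i/\Omega(T)$ is Galois.

The poles of $T$ in $L_i$ are $v_i=0$ and $v_i=\infty$, each of order $e$. Hence $L_i/\Omega(T)$ is tame over $T=\infty$. Let $\Sigma_i=\{-y_i+2,\,-y_i-2\}$. If $\lambda\in\Omega\setminus\Sigma_i$, then the quadratic $u_iX^2-(\lambda+y_i)X+u_i^{-1}$ has discriminant $(\lambda+y_i)^2-4\ne0$, so it has two distinct nonzero roots. (This is also true for $p=2$.) Therefore $\Phi_i(\lambda,X)$ has $\delta$ distinct roots, and $L_i/\Omega(T)$ is unramified over $T=\lambda$.

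For $0\le i<j<k$, condition \eqref{nondeg} gives
\[
y_j-y_i=\bigl(y_0^{R^{j-i}}-y_0\bigr)^{R^i}\notin\f_p.
\]
So the sets $\Sigma_0,\dots,\Sigma_{k-1}$ are pairwise disjoint. They are also disjoint from $\f_R$, because $y_0\notin\f_R$ by \eqref{nondeg} with $j=1$.

Let $1\le j<k$. Over each $\lambda\in\Omega$, at least one of $E_j$ and $L_j$ is unramified. Thus $E_j\cap L_j$ is a separable extension of $\Omega(T)$ that is unramified over every $\lambda\in\Omega$ and tame over $\infty$. If it has degree $n$ and genus $g'$, the Hurwitz formula gives $2g'-2\le-2n+(n-1)$, which forces $n=1$. Since $L_j/\Omega(T)$ is Galois, it follows that $[E_{j+1}:E_j]=\delta$. By induction, $[E_j:\Omega(T)]=\delta^j$, and
\begin{equation}\label{prod}
\Gal(E_k/\Omega(T))=\prod_{i=0}^{k-1}\Gal(L_i/\Omega(T)).
\end{equation}

\subsubsection{The genus}\

Castelnuovo's inequality \cite[Theorem~3.11.3]{Stichtenoth} states that if a function field $F$ is the compositum of subfields $F_1,F_2$ of genera $\gamma_1,\gamma_2$ with $[F:F_i]=n_i$, then $F$ has genus at most $n_1\gamma_1+n_2\gamma_2+(n_1-1)(n_2-1)$. Let $g_j$ be the genus of $E_j$. The field $L_j$ is rational, $[E_{j+1}:E_j]=\delta$ and $[E_{j+1}:L_j]=\delta^j$. Hence $g_{j+1}\le\delta g_j+\delta^{j+1}$. As $g_1=0$, we obtain
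\begin{equation}\label{genus}
g_k\le(k-1)\delta^k.
\end{equation}

\subsubsection{Descent to $\f_R$}\

This step is the usual twisting argument from the proof of the Chebotarev density theorem for function fields; see \cite[Chapter~6]{Fried-Jarden}. Let $K=\f_{q^2}(T,v_0,\dots,v_{k-1})$. We have $[K:\f_{q^2}(T)]\le\delta^k$ and $\Omega K=E_k$. So equality holds, $\f_{q^2}$ is the full constant field of $K$, and
\[
K\cong\f_{q^2}(T)[X_0,\dots,X_{k-1}]\big/\bigl(\Phi_0(T,X_0),\dots,\Phi_{k-1}(T,X_{k-1})\bigr).
\]
Define
\[
\sigma(a)=a^R\ \ (a\in\f_{q^2}),\quad \sigma(T)=T,\quad \sigma(v_i)=v_{i+1}\ \ (0\le i<k-1),\quad \sigma(v_{k-1})=v_0^{-1}.
\]
These rules permute the relations \eqref{curve} cyclically; for the last relation, use $u_k=u_0^{-1}$ and $y_k=y_0$. They therefore define an automorphism $\sigma$ of $K$. We have $\sigma^{2k}=1$, and $\sigma$ has order $2k$ on $\f_{q^2}$.

Let $K_0$ be the fixed field of $\sigma$. Then $T\in K_0$, the full constant field of $K_0$ is $\f_R$, and $K=\f_{q^2}K_0$. Consequently $E_k=\Omega K_0$ is a constant field extension of $K_0$. So $K_0$ has genus $g_k$, and $[K_0:\f_R(T)]=\delta^k$.

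\subsubsection{The rational places of $K_0$}\

Extend $\sigma$ to $E_k=\Omega\otimes_{\f_R}K_0$ by $\sigma(a)=a^R$ for $a\in\Omega$. The rational places of $K_0$ correspond to the places $P$ of $E_k$ with $\sigma P=P$. At such a place, the value of $T$ lies in $\f_R\cup\{\infty\}$.

Fix $\lambda\in\f_R$. Since $\lambda\notin\Sigma_i$ for all $i$, there are exactly $\delta^k$ tuples $(a_0,\dots,a_{k-1})\in\Omega^k$ with $\Phi_i(\lambda,a_i)=0$ for all $i$. By \eqref{prod}, the Galois group permutes them transitively. Hence
\[
P\longmapsto(v_0(P),\dots,v_{k-1}(P))
\]
maps the places of $E_k$ over $T=\lambda$ onto these tuples. There are at most $\delta^k$ such places, so this map is a bijection.

We have $(\sigma x)(\sigma P)=x(P)^R$ whenever $x$ is regular at $P$. Thus $\sigma P=P$ if and only if the tuple of $P$ satisfies
\[
a_{i+1}=a_i^R\quad(0\le i<k-1),\qquad a_0^{-1}=a_{k-1}^R,
\]
that is, if and only if $a_i=v^{R^i}$ for some $v\in\mu_{q+1}$. For a tuple of this shape, the equations $\Phi_i(\lambda,a_i)=0$ are the $R^i$th powers of the first one, which says
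\[
u_0v^e+u_0^{-1}v^{-e}-y_0=\lambda.
\]
It follows that $M$ is the number of rational places of $K_0$ that are not poles of $T$.

The function $T$ has at most $\delta^k$ poles in $K_0$. By the Hasse--Weil bound \cite[Theorem~5.2.3]{Stichtenoth}, the number of all rational places differs from $R+1$ by at most $2g_k\sqrt R$. With \eqref{genus} we get
\[
|M-R|\le2(k-1)\delta^k\sqrt R+\delta^k\le2k\delta^k\sqrt R.
\]
This proves Lemma~\ref{count}.

\subsection{The subspace $V_c$}\

From now until the end of Section~3, the notation is that of \eqref{par}. Since $\gcd(r,2k)=1$, the fields $\f_{s^2}$ and $\f_R$ are linearly disjoint over $\f_p$, and their compositum is $\f_{q^2}$. Fix a basis $\omega_1,\dots,\omega_r$ of $\f_R$ over $\f_p$. Each $c\in\f_{q^2}$ has a unique expression
\[
c=\sum_{i=1}^rc_i\omega_i,\qquad c_i\in\f_{s^2}.
\]
Restriction identifies $\Gal(\f_{q^2}/\f_R)$ with $\Gal(\f_{s^2}/\f_p)$. Also $x^q=x^s$ for $x\in\f_{s^2}$, as $r$ is odd. Hence for $x\in\f_{s^2}$,
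\begin{align}
\Tr_{q^2/R}(cx)&=\sum_{i=1}^r\Tr_{s^2/p}(c_ix)\,\omega_i,\label{tr1}\\
\Tr_{q^2/q}(cx)&=\sum_{i=1}^r\Tr_{s^2/s}(c_ix)\,\omega_i.\label{tr2}
\end{align}
Let $W$ be the $\f_p$-span of $c_1,\dots,c_r$. By \eqref{tr1}, $V_c=W^\perp$, where the orthogonal complement is taken in $\f_{s^2}$ with respect to the form $\Tr_{s^2/p}(xx')$.

\begin{lem}\label{anyV}
Given a basis of an $\f_p$-subspace $V$ of $\f_{s^2}$, one can compute $c\in\f_{q^2}$ with $V_c=V$ by linear algebra over $\f_p$.
\end{lem}

\begin{proof}
Since $\dim V^\perp\le2k<r$, we can take $c_1,\dots,c_r$ to be a basis of $V^\perp$ followed by zeros.
\end{proof}

\begin{lem}\label{generic}
Assume that $\dim_{\f_p}V_c<k/2$. If $h\in\f_{s^2}^*$ and $y_0\in\f_q$ satisfy $y_0^R-y_0=-\Tr_{q^2/q}(ch)$, then \eqref{nondeg} holds.
\end{lem}

\begin{proof}
Put $z=\Tr_{q^2/q}(ch)$ and $z_i=\Tr_{s^2/s}(c_ih)\in\f_s$. Suppose that $y_0^{R^j}-y_0\in\f_p$ for some $0<j<k$. Subtracting this element from its $R$th power gives $z^{R^j}=z$. By \eqref{tr2}, $z_i^{R^j}=z_i$ for all $i$. So all $z_i$ lie in $\f_s\cap\f_{R^j}=\f_{p^{\gcd(k,j)}}$, which has dimension at most $k/2$ over $\f_p$.

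On the other hand, the $z_i$ span $\Tr_{s^2/s}(hW)$. The kernel of $\Tr_{s^2/s}$ has dimension $k$, so this span has dimension at least
\[
\dim W-k=k-\dim V_c>k/2.
\]
We have reached a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\

Let $Z$ be the number of roots of $B_c$ in $\mu_{q+1}$. For $u\in\mu_{q+1}$, the set $\{x\in\f_{q^2}^*:x^{q-1}=u\}$ is a coset of $\f_q^*$. On this coset, $f_{k,c}$ is multiplication by $B_c(u)$, which lies in $\f_q$ by \eqref{AS}. So $f_{k,c}$ permutes the coset if $B_c(u)\ne0$ and sends it to $0$ otherwise. Therefore
\begin{equation}\label{values}
|f_{k,c}(\f_{q^2})|=q^2-(q-1)Z.
\end{equation}

Put $e=s+1$. The map $u\mapsto u^d$ sends $\mu_{q+1}$ onto $\mu_e$, and its kernel is $\{v^e:v\in\mu_{q+1}\}$. By \eqref{AS},
\begin{equation}\label{trB}
\Tr_{q/R}(B_c(u))=\Tr_{q^2/R}(cu^d)\qquad(u\in\mu_{q+1}).
\end{equation}
Thus every root $u\in\mu_{q+1}$ of $B_c$ has $u^d\in V_c\cap\mu_e$.

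Now fix $h\in V_c\cap\mu_e$. The element $\Tr_{q^2/q}(ch)$ has trace $0$ in $\f_R$. By the additive form of Hilbert's Theorem~90, there is $y_0\in\f_q$ with $y_0^R-y_0=-\Tr_{q^2/q}(ch)$, and $y_0$ satisfies \eqref{nondeg} by Lemma~\ref{generic}. Choose $u_0\in\mu_{q+1}$ with $u_0^d=h$. The elements $u\in\mu_{q+1}$ with $u^d=h$ are the $u_0v^e$ with $v\in\mu_{q+1}$, and each arises from exactly $e$ values of $v$. By \eqref{AS}, such a $u$ is a root of $B_c$ if and only if $u+u^{-1}-y_0\in\f_R$. Hence the number of roots with $u^d=h$ is $M_h/e$, where $M_h$ is the number $M$ in Lemma~\ref{count}.

Since $2e\le p^{k+2}$, $2k\le p^k$ and $k\ge2$, we have
\[
2k(2e)^{k+1}\le p^{k^2+4k+2}\le p^{k^2+5k}<\sqrt R.
\]
Lemma~\ref{count} now gives
\begin{equation}\label{Mh}
\Bigl|\frac{M_h}R-1\Bigr|<\frac1{2e}.
\end{equation}
In particular, $M_h>0$. So $Z=0$ if and only if $V_c\cap\mu_e=\emptyset$, and by \eqref{values} this is the first assertion. Finally, $eZ/R$ is the sum of $M_h/R$ over the at most $e$ elements $h$ of $V_c\cap\mu_e$. By \eqref{Mh},
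\[
\Bigl|\frac{eZ}R-|V_c\cap\mu_e|\Bigr|<\frac12.
\]
Together with \eqref{values}, this gives the second assertion.

\section{Proof of Theorem~\ref{T1}}

\noindent{\bf Theorem~\ref{T1}.} {\it Fix a prime $p$.
\begin{itemize}
\item[(i)] Deciding whether a polynomial with at most six terms over a finite field of characteristic $p$ is a PP is coNP-complete under deterministic polynomial-time many-one reductions.
\item[(ii)] Computing the size of the value set of such a polynomial is \#P-hard.
\end{itemize}
Both statements remain true when the input is restricted to the polynomials $f_{k,c}$ over $\f_{q^2}$.}

\medskip

A pair $x\ne x'$ with $f(x)=f(x')$ certifies that $f$ is not a PP, and it can be checked in polynomial time by repeated squaring. So the decision problem is in coNP.

For hardness we use exact covers. Let $S_1,\dots,S_n$ be distinct nonempty sets with union $\{1,\dots,N\}$, where $N\ge1$. An \emph{exact cover} is a set $J\subset\{1,\dots,n\}$ such that the $S_j$ with $j\in J$ partition $\{1,\dots,N\}$. Deciding whether an exact cover exists is NP-complete \cite{Karp}. Counting exact covers is \#P-hard, because it includes counting the perfect matchings of a bipartite graph \cite{Valiant}.

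We will turn such an instance into a subspace $V$ of $\f_{s^2}$ whose points on $\mu_{s+1}$ correspond to factorizations of a given polynomial as $w\bar w$. Each factorization chooses one root from each conjugate pair, and one linear condition prescribes the product of the chosen roots. A similar choice of roots is behind the hardness of one-dimensional phase retrieval with a prescribed initial sample \cite{Sahinoglou-Cabrera}.

\subsection{A tower of fields}\

Let $m_i$ be the number of $j$ with $i\in S_j$, and let $m=m_1+\cdots+m_N$. Let $\ell$ be the least integer with $p^\ell>N$, and put
\[
a=2m+1,\qquad b=4n+1,\qquad k=\ell ab.
\]
This value of $k$ determines $s$, $R$ and $q$ by \eqref{par}. Consider the tower
\[
D=\f_{p^{2\ell}}\ \subset\ E=\f_{p^{2\ell a}}\ \subset\ \f_{s^2}.
\]
Write $\bar x=x^s$ for $x\in\f_{s^2}$, and let the bar act on the coefficients of polynomials. Since $a$ and $b$ are odd, the bar restricts to the automorphism of order $2$ of $D$ and to that of $E$.

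Choose $\vartheta$ and $\theta$ with $\f_p(\vartheta)=\f_{p^{\ell a}}$ and $\f_p(\theta)=\f_s$. Then $\bar\vartheta=\vartheta$ and $\bar\theta=\theta$. Using again that $a$ and $b$ are odd, we have $D(\vartheta)=E$ and $E(\theta)=\f_{s^2}$. Thus $\vartheta$ has degree $a$ over $D$, and $\theta$ has degree $b$ over $E$.

\subsection{Exact covers as products}\

The set $D\setminus\f_{p^\ell}$ consists of $p^\ell(p^\ell-1)/2\ge N$ pairs $\{\xi,\bar\xi\}$. Choose $\xi_1,\dots,\xi_N\in D$ such that the $2N$ elements $\xi_i,\bar\xi_i$ are distinct. Define elements of $E$ by
\[
\alpha_j=\prod_{i\in S_j}(\vartheta-\xi_i)\quad(1\le j\le n),\qquad
\beta=\prod_{i=1}^N(\vartheta-\xi_i)(\vartheta-\bar\xi_i)^{m_i-1}.
\]
Then $\bar\alpha_j=\prod_{i\in S_j}(\vartheta-\bar\xi_i)$. Since $m<a$, two polynomials in $D[X]$ of degree at most $m$ that agree at $\vartheta$ are equal. By unique factorization, the $2n$ elements $\alpha_j,\bar\alpha_j$ are therefore distinct.

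For $J\subset\{1,\dots,n\}$, let $n_i$ be the number of $j\in J$ with $i\in S_j$. Then
\[
\prod_{j\in J}\alpha_j\prod_{j\notin J}\bar\alpha_j=\prod_{i=1}^N(\vartheta-\xi_i)^{n_i}(\vartheta-\bar\xi_i)^{m_i-n_i}.
\]
Both this product and $\beta$ are values at $\vartheta$ of polynomials of degree $m$ in $D[X]$. Hence they are equal if and only if $n_i=1$ for all $i$, that is,
\begin{equation}\label{cover}
\prod_{j\in J}\alpha_j\prod_{j\notin J}\bar\alpha_j=\beta\quad\Longleftrightarrow\quad J\ \text{is an exact cover}.
\end{equation}

\subsection{The subspace $V$}\

Let $G(X)=\prod_{j=1}^n(X-\alpha_j)\in E[X]$, and let
\[
\mathcal W=\{w=w_nX^n+\cdots+w_0\in E[X]:w_0=(-1)^n\beta w_n\}.
\]
Since $n<b$, we have $G(\theta)\ne0$, and $w\mapsto w(\theta)$ is injective on $\mathcal W$. Put
\[
V=\{w(\theta)/G(\theta):w\in\mathcal W\}\subset\f_{s^2}.
\]
The space $\mathcal W$ has dimension $n$ over $E$, so
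\begin{equation}\label{dim}
\dim_{\f_p}V=2\ell an<k/2.
\end{equation}

\begin{lem}\label{Vcount}
If $C$ is the number of exact covers, then $|V\cap\mu_{s+1}|=(p^{\ell a}+1)\,C$.
\end{lem}

\begin{proof}
Let $w\in E[X]$ with $\deg w\le n$. Since $\bar\theta=\theta$, the element $w(\theta)/G(\theta)$ lies in $\mu_{s+1}$ if and only if $w(\theta)\bar w(\theta)=G(\theta)\bar G(\theta)$. As $2n<b$, this is equivalent to the polynomial identity
\begin{equation}\label{wwbar}
w\bar w=\prod_{j=1}^n(X-\alpha_j)(X-\bar\alpha_j).
\end{equation}
The right side has $2n$ distinct roots, and the roots of $\bar w$ are the conjugates of the roots of $w$. So \eqref{wwbar} holds if and only if
\[
w=\eta\prod_{j\in J}(X-\alpha_j)\prod_{j\notin J}(X-\bar\alpha_j)
\]
for some $J\subset\{1,\dots,n\}$ and some $\eta\in E$ with $\eta\bar\eta=1$. The pair $(J,\eta)$ is determined by $w$, and there are $p^{\ell a}+1$ choices for $\eta$. By \eqref{cover}, this $w$ lies in $\mathcal W$ exactly when $J$ is an exact cover.
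\end{proof}

\subsection{The reduction}\

By Lemma~\ref{anyV}, we can choose $c\in\f_{q^2}$ with $V_c=V$. By \eqref{dim}, Theorem~\ref{T3} applies to $f_{k,c}$. Combining it with Lemma~\ref{Vcount}, we see that $f_{k,c}$ is a PP of $\f_{q^2}$ if and only if there is no exact cover. We also see that $C$ can be computed from $|f_{k,c}(\f_{q^2})|$ in polynomial time.

It remains to check that $f_{k,c}$ can be constructed in deterministic polynomial time. The degree $[\f_{q^2}:\f_p]=2kr=O(k^3)$ is polynomial in the size of the instance. For fixed $p$, an irreducible polynomial of a given degree over $\f_p$ can be found in deterministic time polynomial in that degree \cite{Shoup}. Likewise, the roots in $\f_{q^2}$ of a polynomial can be found in deterministic time polynomial in its degree and $\log q$ \cite{Berlekamp}. This gives the field $\f_{q^2}$ and generators of its subfields $D$, $\f_{p^{\ell a}}$, $\f_s$ and $\f_R$. In particular, it gives $\vartheta$, $\theta$ and the $\omega_i$.

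The $\xi_i$ are found by listing $D$, which has at most $p^2N^2$ elements. The elements $\alpha_j$ and $\beta$, a basis of $V$, and finally $c$ and $c^q$ are obtained by field arithmetic and linear algebra. The six exponents of $f_{k,c}$ are less than $q^2$ and are given by \eqref{par} and \eqref{f}. This proves both parts of Theorem~\ref{T1}.

\begin{rmk}\label{CPP}\rm
A polynomial $g$ is a \emph{complete} PP if both $g$ and $g+X$ are PPs. The space $\{\Tr_{q^2/R}(cx):x\in\f_{s^2}\}$ has dimension at most $2k<r$ over $\f_p$. So we can compute $\gamma\in\f_q^*$ with $\Tr_{q/R}(\gamma)$ outside it. By \eqref{trB}, $B_c(u)-\gamma\in\f_q^*$ for all $u\in\mu_{q+1}$. The argument for \eqref{values} then shows that $f_{k,c}-\gamma X$ is a PP of $\f_{q^2}$. Hence $-\gamma^{-1}f_{k,c}$ is a complete PP if and only if $f_{k,c}$ is a PP. Thus recognizing complete PPs with at most six terms is also coNP-complete.
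\end{rmk}

\section{Proof of Theorem~\ref{T2}}

\noindent{\bf Theorem~\ref{T2}.} {\it Deciding, for a prime $p$ and $f\in\f_p[X]$ in sparse representation, whether $f$ is a PP of $\f_p$ is coNP-complete under polynomial-time many-one reductions with advice of polynomial length. In particular, this problem has no polynomial-time algorithm, deterministic or randomized, unless $\mathrm{NP}\subset\mathrm{P/poly}$.}

\medskip

Membership in coNP follows as in Section~3, and we again reduce from the nonexistence of an exact cover. The notation \eqref{par} is not used in this section. We encode Boolean variables by roots of unity, following Plaisted \cite{Plaisted}; see also \cite{BCR}. In Section~2, the values of $B_c$ lay in a subfield, so multiplying by them preserved every coset of $\f_q^*$. A prime field has no proper subfield. Instead we arrange that the values of our polynomial form an arithmetic progression with prescribed power residues. Progressions with prescribed quadratic residues are used for a different purpose in \cite[\S3]{CHW}.

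\subsection{The advice}\

Let $L$ be the length of the instance, so that $n,N\le L$. Let $\ell_1,\dots,\ell_L$ be the first $L$ primes, and put $\ell=\ell_1\cdots\ell_L$ and $m=L^3$. Let $p$ be the least prime with
\[
p\equiv1\pmod{4(m+1)^2\ell^{2m+2}}.
\]
By Linnik's theorem \cite{Linnik}, $p$ is at most a fixed power of this modulus. Hence $\log p$ is bounded by a polynomial in $L$. Put $\nu=(p-1)/\ell$, and let $\zeta$ be a generator of $\mu_\ell\subset\f_p^*$.

\begin{lem}\label{AP}
There is $a\in\f_p$ such that $a^\nu=\zeta$ and $(a+i)^\nu=1$ for $1\le i\le m$.
\end{lem}

\begin{proof}
Let $\iota:\mu_\ell\to\mathbb C^*$ be an injective homomorphism. Then $\chi(x)=\iota(x^\nu)$ is a character of $\f_p^*$ of order $\ell$. If $A$ is the number of suitable $a$, then by orthogonality
\[
\ell^{m+1}A=\sum_{0\le j_0,\dots,j_m<\ell}\iota(\zeta)^{-j_0}\sum_{x\notin\{0,-1,\dots,-m\}}\chi\Bigl(\prod_{i=0}^m(x+i)^{j_i}\Bigr).
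\]
The term with $j_0=\cdots=j_m=0$ equals $p-m-1$. In every other term, the monic polynomial $\prod_i(X+i)^{j_i}$ is not an $\ell$th power and has at most $m+1$ distinct roots. By Weil's bound \cite[Theorem~5.41]{Lidl-Niederreiter}, its character sum over all of $\f_p$ has absolute value at most $m\sqrt p$. So the inner sum has absolute value at most $m\sqrt p+m+1$. Therefore
\[
\ell^{m+1}A\ge p-\ell^{m+1}(m+1)(\sqrt p+1)\ge p-2(m+1)\ell^{m+1}\sqrt p>0,
\]
where the last step uses $p>4(m+1)^2\ell^{2m+2}$.
\end{proof}

The advice is the pair $(p,a)$. It depends only on $L$.

\subsection{The reduction}\

For $1\le j\le n$, let
\[
I_j(X)=\ell_j^{-1}\sum_{i=0}^{\ell_j-1}X^{i\ell/\ell_j}\in\f_p[X].
\]
For $u\in\mu_\ell$, we have $I_j(u)=1$ if $u^{\ell/\ell_j}=1$, and $I_j(u)=0$ otherwise. Put $J(u)=\{j:I_j(u)=1\}$. By the Chinese remainder theorem, every subset of $\{1,\dots,n\}$ equals $J(u)$ for some $u\in\mu_\ell$. Let $H(X)$ be the remainder of
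\[
a+\sum_{i=1}^N\Bigl(\sum_{j:\,i\in S_j}I_j(X)-1\Bigr)^2
\]
modulo $X^\ell-1$, and let $f(X)=XH(X^\nu)$. This polynomial has at most $(1+\ell_1+\cdots+\ell_n)^2$ terms, and it can be computed from the instance and the advice in polynomial time.

Let $U$ be the set of $u\in\mu_\ell$ for which $J(u)$ is an exact cover. If $u\in U$, then $H(u)=a$. If $u\in\mu_\ell\setminus U$, then $H(u)=a+i$ for an integer $i$ with $1\le i\le Nn^2\le m$. On the coset $C_u=\{x\in\f_p^*:x^\nu=u\}$, the map $f$ is multiplication by $H(u)$. By Lemma~\ref{AP}, $f$ maps $C_u$ bijectively onto
\[
\begin{cases}
C_{\zeta u}&\text{if}\ u\in U,\\
C_u&\text{if}\ u\notin U.
\end{cases}
\]

If there is no exact cover, then $U=\emptyset$, and $f$ is a PP of $\f_p$. Now assume that there is an exact cover. Then $U\ne\emptyset$. Also $U\ne\mu_\ell$, since the empty set is not an exact cover. As $\zeta$ generates $\mu_\ell$, there is $u\in U$ with $\zeta u\notin U$. Then $f$ maps both $C_u$ and $C_{\zeta u}$ onto $C_{\zeta u}$, so $f$ is not a PP.

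This proves the first statement of Theorem~\ref{T2}. The second follows because $\mathrm{P/poly}$ contains $\mathrm{BPP}$ and is closed under complements and under reductions with advice of polynomial length.

\subsection{Final Remarks}\

Theorem~\ref{T1} does not cover polynomials with two to five terms, and we do not know the complexity of those cases. In \eqref{AS}, four terms are spent on the operator $y^R-y$ and two on the parameter $c$. A smaller number of terms would seem to need another way of imposing many linear conditions at once.

Theorem~\ref{T2} is weaker than Theorem~\ref{T1} in two respects: the number of terms is unbounded, and the reduction uses advice. The advice could be dropped if a pair $(p,a)$ as in Lemma~\ref{AP} could be found efficiently. Bounding the number of terms looks harder, since the proof of Theorem~\ref{T1} relies on subfields throughout. Is there a fixed $t$ for which recognizing the PPs of prime fields with at most $t$ terms is coNP-hard?

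\end{document}
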